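\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\newcommand{\G}{\Gamma}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ep}{Erd\H{o}s--P\'osa }

\begin{document}

\title{Erd\H{o}s--P\'osa property of $A$-paths and subdivisions in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in digraphs, hitting numbers of natural families cannot be bounded even in terms of fractional packing numbers. This holds for the subdivisions of a fixed strongly connected digraph, for the $A$-paths through three prescribed sets in a prescribed order, and for the $A$-paths of a prescribed value in a group of order $12$. In particular, Liu's half-integral packing theorem has no directed analogue with any bound on the congestion. We also prove that every such example has large directed treewidth: for any fixed finite group and any fixed pattern, the hitting number is $O((d+1)\nu^*+(\nu^*)^3)$, where $d$ is the directed treewidth and $\nu^*$ is the fractional packing number.
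\end{abstract}
\maketitle

\section{Introduction}

For a family $\mcf$ of subgraphs of a graph or digraph, let $\tau(\mcf)$ be the least size of a vertex set that meets every member. A \emph{$1/c$-integral packing} is a multiset of members that uses each vertex at most $c$ times. A type of subgraph has the \emph{$1/c$-integral \ep property} if $\tau$ is bounded by a function of the largest size of such a packing. Erd\H{o}s and P\'osa \cite{EP} proved this for cycles with $c=1$; the case $c=2$ is called \emph{half-integral}.

A \emph{fractional packing} gives non-negative weights to the members so that each vertex receives total weight at most $1$. We write $\nu^*(\mcf)$ for its largest total weight, and we speak of the \emph{fractional \ep property} if $\tau$ is bounded by a function of $\nu^*$. The $1/c$-integral property implies the fractional one, for every $c$.

In undirected graphs, many families that fail with $c=1$ are repaired by taking $c=2$. Reed \cite{Reed} showed this for odd cycles, and Gollin, Hendrey, Kawarabayashi, Kwon, and Oum \cite{GHKKO} for cycles with constraints in abelian groups. Liu \cite{Liu} showed it for the subdivisions of any fixed graph, even when each branch vertex must lie in a prescribed set, and thereby settled a conjecture of Thomas. Chekan et al.~\cite{Chekan} treated non-null paths between two sets, over any finite group. Kwon and Yoo \cite{KY} treated $A$-paths, that is, paths with two distinct ends in a set $A$ and no other vertex in $A$, whose length lies in a given subset of a finite abelian group. Constraints that no finite group records, such as having prime length, can behave much worse \cite{GHH}.

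The known results for digraphs follow a similar pattern. Directed cycles have the property with $c=1$ \cite{RRST}. Directed cycles through a prescribed set \cite{KKKK} and odd directed cycles \cite{KKKX} have it with $c=2$, and even directed cycles have it with $c=4$ \cite{GKKW}. Amiri, Kawarabayashi, Kreutzer, and Wollan \cite{AKKW} determined the strongly connected digraphs whose subdivisions have it with $c=1$. One might therefore expect general directed theorems, perhaps with a larger value of $c$.

Our main result is that no value of $c$ suffices. From now on, all paths and cycles are directed. In a \emph{$\G$-labelled digraph} each arc carries an element of a group $\G$, and the \emph{value} of a path is the product of its labels in order.

\begin{theorem}\label{thm:main}
None of the following families has the fractional \ep property.
\begin{enumerate}
\item\label{main1} The $A$-paths that meet three prescribed vertex sets $U_1,U_2,U_3$ in this order.
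\item\label{main2} The $A$-paths of one suitably chosen value in $\G$-labelled digraphs, where $\G$ is any group that has a nontrivial cyclic normal subgroup with non-abelian quotient, such as $S_3\times\mbz/2\mbz$.
\item\label{main3} The subdivisions of a certain fixed strongly connected digraph $H$.
\end{enumerate}
More precisely, for each of these families and all integers $M>t\geq1$, there is an instance with a set $Z$ of $M$ vertices such that no $t$ vertices meet all members, while every member contains at least $M-t$ vertices of $Z$.
\end{theorem}

In these instances $\tau>t$ and $\nu^*\leq M/(M-t)$. If $M>ct$, then any $c$ members have a common vertex. The instances for \eqref{main1} and \eqref{main2} have $O(Mt^3)$ vertices, so an $n$-vertex digraph can have $\nu^*\leq2$ and $\tau=\Omega(n^{1/4})$.

Our second result shows where such examples can occur. A \emph{linkage} is a nonempty sequence of disjoint paths, where a single vertex counts as a path. Its \emph{signature} lists the first vertex, the last vertex, and the value of each path.

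\begin{theorem}\label{thm:dtw}
For every finite group $\G$ and every positive integer $r$, there is a constant $C$ with the following property. Let $D$ be a $\G$-labelled digraph of directed treewidth at most $d$. Let $\mathcal S$ be any set of signatures of linkages with at most $r$ paths, and let $\mcf$ be the family of linkages in $D$ whose signature is in $\mathcal S$. Then
\[\tau(\mcf)\leq C\big((d+1)\nu^*(\mcf)+\nu^*(\mcf)^3\big).\]
\end{theorem}

The directed grid theorem \cite{KK} states that a digraph of sufficiently large directed treewidth has a cylindrical grid of any given order as a butterfly minor. It turns Theorem~\ref{thm:dtw} into a structure theorem for all digraphs.

\begin{corollary}\label{cor:grid}
Let $D$ be any $\G$-labelled digraph, let $\mcf$ be as in Theorem~\ref{thm:dtw}, and let $k,w$ be positive integers. Then $\nu^*(\mcf)\geq k$, or $\tau(\mcf)$ is bounded in terms of $k,w,r,|\G|$, or $D$ has a cylindrical grid of order $w$ as a butterfly minor.
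\end{corollary}

By Theorem~\ref{thm:main}, the last outcome cannot be omitted.

Two natural problems are not settled here. The proof of Theorem~\ref{thm:main}\eqref{main2} uses non-commutativity, so the literal directed version of the theorem of Kwon and Yoo remains open, even for odd paths. Also, our proof of Theorem~\ref{thm:dtw} gives only a fractional packing.

\begin{question}
Do directed $A$-paths with value in a given subset of a finite abelian group have the fractional \ep property? Do the families in Theorem~\ref{thm:dtw} have the half-integral \ep property for fixed $d$?
\end{question}

\subsection{Special cases}
The set $\mathcal S$ in Theorem~\ref{thm:dtw} is arbitrary, so the theorem covers all three families of Theorem~\ref{thm:main}, when the group is finite, and many others.

\subsubsection{Constrained $A$-paths}
Delete all arcs incident with $A$, which does not increase the directed treewidth. Represent an $A$-path by the linkage formed by its two ends and its interior. Any linkage with the same signature extends, without new vertices, to an $A$-path with the same ends and value. So we may restrict the value to any subset of $\G$, and this subset may depend on the two ends in any way. In particular, we may restrict the length modulo a fixed integer. Cutting the interior into boundedly many pieces lets us also prescribe visits to boundedly many sets, with or without an order.

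\subsubsection{Subdivisions}
Represent a subdivision of a digraph $H$ by its branch vertices and the nonempty interiors of its subdivided arcs, so that $r=|V(H)|+|E(H)|$. We may prescribe the positions of the branch vertices and the values of the subdivided arcs. For strongly connected $H$, the stronger property with $c=1$ is known in digraphs of bounded directed treewidth \cite{AKKW}. Here $H$ is arbitrary.

\subsection{Paper outline}
Section~\ref{sec:prelim} lists the tools that we use. In Section~\ref{sec:obs} we build the obstructions, state their properties in Theorem~\ref{thm:core}, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:lemmas} explains the idea behind Theorem~\ref{thm:core} and proves two lemmas, and Section~\ref{sec:proof} completes its proof. Section~\ref{sec:dtw}, which is independent of the construction, proves Theorem~\ref{thm:dtw}.

\section{Preliminaries}\label{sec:prelim}

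Digraphs are finite, disjoint means vertex-disjoint, and $[n]=\{1,\dots,n\}$. For vertex weights $\mu$, we write $\mu(P)$ for the total weight of a subgraph or vertex set $P$. By linear programming duality, $\nu^*(\mcf)$ is the least total weight of a non-negative function $\mu$ with $\mu(P)\geq1$ for all $P\in\mcf$.

We use Menger's theorem in the following form: the largest number of disjoint paths from a set $X$ to a set $Y$ equals the least size of a vertex set that meets all such paths. We need just one property of directed treewidth.

\begin{lemma}[\cite{JRST}]\label{lem:sep}
Let $D$ have directed treewidth at most $d$, and let $\mu$ be a non-negative weight function on $V(D)$. Then there is a set $X$ of at most $d+1$ vertices such that each strong component of $D-X$ has at most half of the total weight.
\end{lemma}

Indeed, otherwise the components with more than half of the weight would form a haven of order $d+2$. It is proved in \cite{JRST} that such a haven forces directed treewidth at least $d+1$.

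\section{Obstructions}\label{sec:obs}

Fix integers $M>t\geq1$. We construct digraphs $J$ and $R$, and combine them into a digraph $D_0$.

\subsection{The counter}
The digraph $J$ has vertices $u_j$ and $d_{j,i}$ for $0\leq j\leq M$, vertices $z_j$ and $b_{j,i}$ for $j\in[M]$, vertices $q_i$, and a vertex $e$. Here $i$ always ranges over $\{0,\dots,t\}$. For all $j\in[M]$ and all $i$, it has the arcs
\begin{itemize}
\item $u_{j-1}\to z_j\to u_j$ and $u_{j-1}\to b_{j,0}\to b_{j,1}\to\dots\to b_{j,t}\to u_j$;
\item $d_{j,i}\to b_{j,i}\to d_{j-1,i}$, and $d_{j,i}\to d_{j-1,i+1}$ if $i<t$;
\item $u_M\to q_i\to d_{M,0}$ and $d_{0,i}\to e$.
\end{itemize}
Put $Z=\{z_1,\dots,z_M\}$ and $U=\{q_0,\dots,q_t\}$. The vertices in $Z\cup U$ are \emph{plain}, and the others are \emph{protected}.

\begin{lemma}\label{lem:counter}
Every path of $J$ from $u_0$ to $e$ that meets $U$ contains at least $M-t$ vertices of $Z$. For every set of at most $t$ plain vertices, some path from $u_0$ to $e$ avoids this set and contains exactly one vertex of $U$.
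\end{lemma}
\begin{proof}
Write such a path as $P_1q_iP_2$. Let $S_j$ consist of $e$ and of all vertices named $u,z,b,d$ whose first index is at most $j$. Every arc that leaves $S_j$ has tail $u_j$. Hence $P_1$ contains every $u_j$, and it does not return to $S_j$ after leaving it. So between $u_{j-1}$ and $u_j$ it uses either $z_j$ or all of $b_{j,0},\dots,b_{j,t}$.

The path $P_2$ avoids every $u_j$. It therefore visits vertices $d_{M,i_M},\dots,d_{0,i_0}$ in this order, with $0=i_M\leq\dots\leq i_0\leq t$. If $P_1$ avoids $z_j$, then $P_2$ must use the arc $d_{j,i_j}\to d_{j-1,i_j+1}$. This happens for at most $t$ indices $j$.

Conversely, we can avoid any $t$ or fewer vertices of $Z$ in exactly this way, and we can use any one of the $t+1$ vertices of $U$.
\end{proof}

Thus $J$ would be a counterexample if its protected vertices could not be deleted. The rest of the construction simulates such vertices.

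\subsection{The cylinder}
Let $p_1,\dots,p_K$ be the protected vertices. Put $m=12t$ and $h=2m(4K+3)$. The vertices of $R$ are the pairs
\[(c,y)\quad\text{with}\quad c\in(\mbz/2m\mbz)\setminus\{0,m\},\quad 0\leq y\leq h,\quad c\equiv y\pmod 2.\]
We call $c$ the \emph{column} and $y$ the \emph{height}. The columns are ordered cyclically. Whenever both ends exist, $R$ has the arcs
\[(c,y)\to(c+1,y\pm1)\ \text{ if }c+1\notin\{0,m\},\qquad (c,y)\to(c+2,y\pm2)\ \text{ if }c+1\in\{0,m\}.\]
Arcs of the second kind are \emph{long}. Each arc goes from a column to the next one, and exactly two of the steps between consecutive columns use long arcs.

Vertices of height $h$ are \emph{top} vertices, vertices of height $0$ are \emph{bottom} vertices, and both kinds are \emph{boundary} vertices. Every vertex has at most two out-arcs, and a boundary vertex has exactly one. Number the out-arcs of each vertex, starting from $1$. A \emph{barrier} is a pair $(F,B)$ of disjoint paths of $R$ such that $F$ goes from a top vertex to a bottom vertex and $B$ goes from a bottom vertex to a top vertex.

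Put $c^*=m/2$. For $0\leq i\leq4K+2$, the \emph{band} $Y_i$ is the set of vertices $(c^*,y)$ with $2mi\leq y<2m(i+1)$. The \emph{zone} of $p_k$ is $Y_{4k-2}\cup Y_{4k-1}\cup Y_{4k}$.

\subsection{The digraph $D_0$}
Start with the plain vertices of $J$, and add the following.
\begin{enumerate}[label=(D\arabic*)]
\item\label{d1} For each $v\in V(R)$, add a \emph{cell} with four vertices $v^+,v^1,v^2,v^-$ and arcs $v^+\to v^i\to v^-$ for $i\in[2]$.
\item\label{d2} If $vw$ is the $i$-th out-arc of $v$ in $R$, add the arcs $v^i\to w^+$ and $w^-\to v^{3-i}$, and also the arcs $v^-\to w^+$ and $w^-\to v^+$.
\item\label{d3} For each boundary vertex $v$, add an \emph{anchor} $a_v$ with arcs $v^-\to a_v\to v^+$.
\item\label{d4} Whenever $(c^*,y-2)$ and $(c^*,y+2)$ lie in the same zone, add a \emph{bridge} $o_y$ with arcs $(c^*,y-2)^-\to o_y\to(c^*,y+2)^+$.
\item\label{d5} Put $\In(p_k)=\{v^+:v\in Y_{4k-2}\}$ and $\Out(p_k)=\{v^-:v\in Y_{4k}\}$. For plain $p$, put $\In(p)=\Out(p)=\{p\}$. For each arc $pp'$ of $J$, add all arcs from $\Out(p)$ to $\In(p')$.
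\end{enumerate}
The vertices of the cell of $v$, and the anchor $a_v$ if it exists, \emph{belong} to $v$. The bridge $o_y$ belongs to $(c^*,y)$, and a plain vertex belongs to itself. Since $K=O(Mt)$, the digraph $D_0$ has $O(Mt^3)$ vertices.

Let $F=v_0\dots v_\ell$, where $\ell\geq0$, be a path of $R$ whose ends are boundary vertices. Let $v_jv_{j+1}$ be the $i_j$-th out-arc of $v_j$, and put $i_\ell=2$. The \emph{double} of $F$ is the path
\[\widehat F=v_\ell^{3-i_\ell}\,v_\ell^-\,\cdots\,v_1^{3-i_1}\,v_1^-\,v_0^{3-i_0}\,v_0^-\ a_{v_0}\ v_0^+\,v_0^{i_0}\,v_1^+\,v_1^{i_1}\,\cdots\,v_\ell^+\,v_\ell^{i_\ell}\]
of $D_0$. It goes from $v_\ell^1$ to $v_\ell^2$, and it consists of one anchor and the whole cells of $v_0,\dots,v_\ell$.

An \emph{extension} of $D_0$ is obtained by adding new vertices, and new arcs that each have a new end, subject to two rules. New arcs enter $D_0$ only in $\In(u_0)$ or at vertices $v^1$ with $v$ on the boundary. New arcs leave $D_0$ only from $\Out(e)$ or from vertices $v^2$ with $v$ on the boundary. A path in an extension is \emph{proper} if both of its ends are new. A cycle is \emph{proper} if it contains a new vertex.

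\begin{theorem}\label{thm:core}
The following hold in every extension of $D_0$.
\begin{enumerate}[label=(\roman*)]
\item\label{core1} If a proper path or cycle $P$ contains an anchor $a_v$, then $R$ has a path $F$ from $v$ to a boundary vertex such that $\widehat F$ is a subpath of $P$, preceded and followed on $P$ by a new vertex.
\item\label{core2} Let $(F,B)$ be a barrier. Every proper path or cycle that meets $U$ and is disjoint from $\widehat F\cup\widehat B$ contains at least $M-t$ vertices of $Z$.
\item\label{core3} Let $X\subseteq V(R)\cup Z\cup U$ with $|X|\leq t$. Then there are a barrier $(F,B)$ in $R-X$ and a path $Q$ of $D_0$ from $\In(u_0)$ to $\Out(e)$ that is disjoint from $\widehat F\cup\widehat B$. Moreover, $Q$ contains exactly one vertex of $U$, no anchor, and no vertex that belongs to a member of $X$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:core} in Sections~\ref{sec:lemmas} and~\ref{sec:proof}. First we derive the main result from it.

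\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main1} and \eqref{main2}]
For each boundary vertex $v$, add vertices $v',v''$ that belong to $v$, with arcs $v'\to v^1$ and $v^2\to v''$. If $v$ is a bottom vertex, put $v'$ in $A$ and add all arcs from $v''$ to $\In(u_0)$. If $v$ is a top vertex, put $v''$ in $A$ and add all arcs from $\Out(e)$ to $v'$. This defines an extension in which every vertex of $A$ is a source or a sink. Let $U_1$ and $U_3$ be the sets of anchors of top and of bottom vertices, respectively, and let $U_2=U$.

Let $P$ be an $A$-path. By Theorem~\ref{thm:core}\ref{core1}, each anchor on $P$ lies in a subpath $v'\widehat Fv''$, where $v$ is the last vertex of $F$, and this subpath contains no other anchor. If $v$ is a bottom vertex, then the subpath is an initial segment of $P$. If $v$ is a top vertex, then it is a final segment. Consequently:
\begin{itemize}
\item[$(*)$] $P$ contains at most two anchors. If it contains two, then the path of $R$ given by the first ends at a bottom vertex, the path given by the second ends at a top vertex, and all vertices of $U$ on $P$ lie between the two doubles.
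\end{itemize}
Suppose that $P$ meets $U_1,U_2,U_3$ in this order. The two doubles are distinct maximal subpaths of $P$ inside $D_0$, so they are disjoint. By $(*)$, they are the doubles of a barrier. The part of $P$ between them is a proper path that meets $U$. By Theorem~\ref{thm:core}\ref{core2}, it contains at least $M-t$ vertices of $Z$.

Now take any $t$ vertices, and let $X$ be the set of elements to which they belong. Take $F,B,Q$ from Theorem~\ref{thm:core}\ref{core3}, and let $v,w$ be the last vertices of $F,B$. Then $v'\widehat Fv''Qw'\widehat Bw''$ is an $A$-path that avoids the given vertices. It meets each of $U_1,U_2,U_3$ exactly once, in this order. This proves \eqref{main1}.

For \eqref{main2}, let $\langle g\rangle$ be the given normal subgroup, and choose $a,b\in\G$ that do not commute modulo $\langle g\rangle$. Label the arcs leaving $U_1,U_2,U_3$ by $a,g,b$ respectively, and label all other arcs by $1$. We consider the $A$-paths of value $agb$. The paths in the previous paragraph have this value.

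By $(*)$, the value of any $A$-path is congruent modulo $\langle g\rangle$ to one of $1,a,b,a^2,b^2,ba,ab$, according to the anchors that it visits. None of the first six is congruent to $ab$. So a path of value $agb$ visits $U_1$ and later $U_3$, and its value is $ag^jb$, where $j$ counts its visits to $U_2$ in between. Since $g\neq1$, we have $j\geq1$, and \eqref{main2} follows from the proof of \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main3}]
For each boundary vertex $v$, add to $D_0$ a vertex $k_v$ that belongs to $v$, with arcs $v^2\to k_v\to v^1$. Define six sets:
\begin{itemize}
\item $T_1=\{a_v:v\text{ top}\}$ and $T_2=\{k_v:v\text{ bottom}\}$;
\item $T_3=\{a_v:v\text{ bottom}\}$ and $T_4=\{k_v:v\text{ top}\}$;
\item $T_5=U$, and $T_6$ is a set of $t+1$ further new vertices.
\end{itemize}
Add all arcs from $\Out(e)$ to $T_6$, from $T_6$ to $\In(u_0)$, from $T_2$ to $T_4$, from $T_4$ to $T_6$, and from $T_6$ to $T_2$. Call this extension $D$. A \emph{triple} consists of disjoint cycles $C_1,C_2,C_3$ such that $C_i$ meets both $T_{2i-1}$ and $T_{2i}$.

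Consider a triple. By Theorem~\ref{thm:core}\ref{core1}, the cycle $C_1$ contains a double $\widehat F$, where $F$ goes from a top vertex to a boundary vertex $v$. The vertices before and after $\widehat F$ are new, so both are $k_v$. Hence $C_1$ consists of $\widehat F$ and $k_v$. As $C_1$ meets $T_2$, the vertex $v$ is a bottom vertex. In the same way, $C_2$ contains the double of a path $B$ from the bottom to the top. So $(F,B)$ is a barrier, and $C_3$ contains at least $M-t$ vertices of $Z$ by Theorem~\ref{thm:core}\ref{core2}. On the other hand, Theorem~\ref{thm:core}\ref{core3} shows that any $t$ vertices of $D$ are avoided by some triple.

It remains to encode the sets $T_j$ by degrees. Give each vertex $x$ of $D$ a binary in-tree with one leaf for each in-arc of $x$, and add an arc from its root to $x$. Likewise give $x$ a binary out-tree with one leaf for each out-arc, and add an arc from $x$ to its root. Let each arc of $D$ now join the two corresponding leaves. All in-degrees and out-degrees are then at most $2$, and disjoint cycles correspond to disjoint cycles of $D$.

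For $j\in[6]$, a \emph{tag of type $j$} at a vertex $x$ consists of a new binary in-tree with $j+1$ leaves and a new binary out-tree with $8-j$ leaves. It has arcs from $x$ to the leaves of the first tree, from the root of the first tree to the root of the second, and from the leaves of the second tree to $x$. Put a tag of type $j$ at every vertex of $T_j$, and call the result $D^*$.

Let $H$ consist of three disjoint cycles $x_i\to x_i'\to y_i\to y_i'\to x_i$ for $i\in[3]$, the arcs $y_i'\to x_{i+1}'$ with indices modulo $3$, a tag of type $2i-1$ at $x_i$, and a tag of type $2i$ at $y_i$. This digraph is strongly connected and does not depend on $M$ or $t$.

In both $H$ and $D^*$, a vertex with a tag of type $j$ has out-degree $j+2$ and in-degree $9-j$. All other in-degrees and out-degrees are at most $2$. So in every subdivision of $H$ in $D^*$, the vertex $x_i$ is placed in $T_{2i-1}$ and $y_i$ is placed in $T_{2i}$. A cycle through two tagged vertices cannot enter a tag. The subdivision therefore yields a triple, and it contains at least $M-t$ vertices of $Z$.

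Finally, take any $t$ vertices of $D^*$, and replace each vertex of a tree or tag by the vertex of $D$ at which it is attached. Some triple avoids the resulting set. Choose a vertex $y_i\in T_{2i}$ on each of its cycles $C_i$, and add the arcs $y_1\to y_2\to y_3\to y_1$. With the relevant parts of the trees and six tags, this gives a subdivision of $H$ that avoids the given vertices. Here $x_i'$ lies in the in-tree of $y_i$ and $y_i'$ lies in its out-tree.
\end{proof}

\section{Proof outline and lemmas}\label{sec:lemmas}

A path that passes through an anchor has two strands leaving it, one traced forwards and one traced backwards. In each cell, either strand blocks the only way by which the other could leave it. The two strands therefore follow a single path of $R$ and cannot use the arcs of \ref{d4} or \ref{d5}. The idea of letting two opposite paths guard each other comes from the switch of Fortune, Hopcroft, and Wyllie \cite{FHW}.

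A barrier winds around the cylinder many times, and its two paths must cross each other again and again. We show in Lemma~\ref{lem:levels} that these crossings use up all the places where another path could cross the barrier inside $R$. The rest of the cylinder thus falls into separate levels. To get from $\In(p)$ to $\Out(p)$, another path must change level, and for one of these changes only one bridge is available. So $p$ acts as a vertex of capacity one. However, the position of this bridge depends on the barrier. Lemma~\ref{lem:route} shows that the barrier can be moved away from any $t$ vertices, so $p$ cannot be deleted.

Given a barrier $(F,B)$, call a vertex of $R$ \emph{free} if it is not in $F\cup B$.

\begin{lemma}\label{lem:levels}
Let $(F,B)$ be a barrier. There are an integer $n$ and an integer \emph{level} $\lambda(v)$ for each free vertex $v$ with the following properties.
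\begin{enumerate}[label=(L\arabic*)]
\item\label{l1} If two free vertices are joined by an arc of $R$ and one of them has level in $\{2,\dots,n-2\}$, then they have the same level.
\item\label{l2} If $v,w$ are free vertices in column $c^*$ and $v$ is below $w$, then $\lambda(w)-\lambda(v)$ is the number of vertices of $F\cup B$ between them in that column.
\item\label{l3} Every band contains a vertex of $F$.
\item\label{l4} Free vertices in zones have level in $\{2,\dots,n-2\}$, and free boundary vertices do not.
\end{enumerate}
\end{lemma}
\begin{proof}
We first close $F\cup B$ into a cycle $W$ by means of auxiliary vertices. The last vertex of $F$ and the first vertex of $B$ are distinct bottom vertices, so they lie in different columns. Join the former to the latter by a path that goes forwards for less than a full turn, using one auxiliary vertex below all of $R$ in each intermediate column. Similarly, join the last vertex of $B$ to the first vertex of $F$ by auxiliary vertices above all of $R$.

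Each arc of $W$ goes from a column to the next one. So all columns contain the same number $n$ of vertices of $W$. In each column, give these vertices the \emph{ranks} $1,\dots,n$ from bottom to top. For a free vertex $v$, let $\lambda(v)$ be the number of vertices of $W$ below $v$ in its column. Then \ref{l2} holds.

Two disjoint arcs between the same two columns \emph{cross} if their tails and their heads appear in opposite orders. The auxiliary arcs cross nothing. Among the arcs of $R$, the only crossing pairs are
\[(c,y)\to(c+2,y+2)\qquad\text{and}\qquad(c,y+2)\to(c+2,y).\]
In particular, only long arcs cross, and each arc crosses at most one other arc. An arc of $W$ preserves rank unless it crosses another arc of $W$. In that case the two arcs exchange two consecutive ranks.

The first vertex of $F$ has rank $n$ and its last vertex has rank $1$. So for every $i\in[n-1]$, the ranks $i$ and $i+1$ are exchanged at one of the two long steps. Let $1<i<n$. The exchange of $i$ with $i-1$ and the exchange of $i$ with $i+1$ cannot happen at the same step. As there are only two long steps, every long arc of $W$ whose tail has rank $i$ crosses another arc of $W$.

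Now let $vw$ be an arc of $R$ with free ends. If it crosses no arc of $W$, then $\lambda(v)=\lambda(w)$. Otherwise it crosses exactly one arc of $W$, and that arc crosses nothing else. By the previous paragraph, that arc has rank $1$ at both ends or rank $n$ at both ends. Hence $\{\lambda(v),\lambda(w)\}$ is $\{0,1\}$ or $\{n-1,n\}$. This proves \ref{l1}.

In one full turn, the height of $F$ changes by at most $2m$. Its first visit to column $c^*$ has height more than $h-2m$, and its last visit has height less than $2m$. So its first visit to this column with height less than $2m(i+1)$ lies in $Y_i$. This proves \ref{l3}.

There are two bands below all zones and two bands above all zones. This gives the first part of \ref{l4}. A free bottom vertex has level at most $1$ and a free top vertex has level at least $n-1$, which gives the second part.
\end{proof}

\begin{lemma}\label{lem:route}
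Let $X\subseteq V(R)$ with $|X|\leq t$. There are a barrier $(F,B)$ in $R-X$ and pairwise disjoint paths $Q_1,\dots,Q_K$ of $D_0$ such that $Q_k$ goes from $\In(p_k)$ to $\Out(p_k)$. These paths use only bridges and cells of free vertices, and they contain no vertex that belongs to a member of $X$.
\end{lemma}
\begin{proof}
Choose an even residue $\alpha\notin\{0,m\}$ modulo $2m$ such that no $(c,y)\in X$ has $y+c$ or $y-c$ in $\{\alpha-2,\alpha,\alpha+2\}$. This is possible because there are $m-2$ candidates, of which $X$ excludes at most $6t$.

The vertices with $y+c\equiv\alpha$ form a path $F$ from $(\alpha,h)$ to $(\alpha,0)$. The vertices with $y-c\equiv\alpha$ form a path $B$ from $(-\alpha,0)$ to $(-\alpha,h)$. A common vertex would lie in column $0$ or $m$, and these columns do not exist. So $(F,B)$ is a barrier in $R-X$.

For each integer $\beta\equiv\alpha\pmod{2m}$, consider the following sequence:
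\begin{enumerate}
\item the vertices $(c,\beta+2-c)$, for $c$ decreasing from $m/2$ to $2$;
\item the vertices $(c,\beta-2+c)$, for $c$ increasing from $3$ to $m/2$;
\item a jump over $(c^*,\beta+m/2)$, which lies on $B$;
\item the vertices $(c,\beta+2+c)$, for $c$ increasing from $m/2$ to $m-2$;
\item the vertices $(c,\beta+2m-2-c)$, for $c$ decreasing from $m-3$ to $m/2$;
\item a jump over $(c^*,\beta+3m/2)$, which lies on $F$.
\end{enumerate}
The last jump lands on the first vertex of the sequence for $\beta+2m$. Concatenating these sequences gives a route along which the height strictly increases and which visits every band of every zone.

For each vertex on the route, one of $y+c$ and $y-c$ is congruent to $\alpha\pm2$, and neither is congruent to $\alpha$. So the vertex is free and is not in $X$. The vertices that are jumped over lie on the barrier, so they are not in $X$ either. Apart from the jumps, consecutive vertices are joined by an arc of $R$ in one direction or the other.

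For each $k$, take a part of the route that starts in $Y_{4k-2}$ and ends in $Y_{4k}$. Replace each vertex $v$ by $v^+v^1v^-$ and each jump by the corresponding bridge. By \ref{d2} and \ref{d4}, this gives a path $Q_k$. The paths use disjoint ranges of heights, so they are disjoint.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:proof}

\begin{proof}[Proof of \ref{core1}]
In any extension, the only out-neighbours of $x^+$ and the only in-neighbours of $x^-$ are $x^1$ and $x^2$. Also, $P$ has no end in $D_0$ and contains no cycle of $D_0$.

We grow the subpath $v^-a_vv^+$ of $P$ at both ends. Suppose that the current subpath lies in $D_0$ and goes from $x^-$ to $x^+$. On $P$, the successor of $x^+$ is some $x^i$, and the predecessor of $x^-$ is some $x^{i'}$. If $i=i'$, or if $x^i$ is followed by $x^-$, or if $x^{i'}$ is preceded by $x^+$, then $P$ contains a cycle of $D_0$. So $i'=3-i$, and $P$ leaves the cell of $x$ from $x^i$ and enters it at $x^{3-i}$.

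If $x$ has an $i$-th out-arc $xw$ in $R$, then the only arcs available for this are $x^i\to w^+$ and $w^-\to x^{3-i}$. The vertex $w$ has not appeared before, again because $P$ contains no cycle of $D_0$. We continue with $w$ in place of $x$. If $x$ has no $i$-th out-arc, then only new arcs are available. In that case $x$ is a boundary vertex and $i=2$, and we have found $\widehat F$. Since $R$ is finite, the process must stop in this way.
\end{proof}

\begin{proof}[Proof of \ref{core2}]
Let $Q$ be the given path or cycle. The doubles fill the cells of $F\cup B$, so $Q$ meets only cells of free vertices. Apply Lemma~\ref{lem:levels}, and give the cell of a free vertex the level of that vertex.

Let $I$ consist of the plain vertices, the bridges, and the vertices of all cells with level in $\{2,\dots,n-2\}$. By \ref{l1} and \ref{l4}, no arc of $Q$ of type \ref{d1}--\ref{d5} has exactly one end in $I$. Cells of boundary vertices are not in $I$. So $Q$ can enter $I$ only by a new arc into $\In(u_0)$, and it can leave $I$ only by a new arc from $\Out(e)$. As $Q$ is proper and meets $U$, it has a subpath $Q'$ inside $I$ that goes from $\In(u_0)$ to $\Out(e)$ and meets $U$.

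Delete from $Q'$ all arcs of type \ref{d5}. Each resulting piece is either a plain vertex, or a path from $\In(p_k)$ to $\Out(p_\ell)$, for some $k$ and $\ell$, that uses only arcs of types \ref{d1}, \ref{d2}, and \ref{d4}. For each $k$, use \ref{l3} to fix a vertex $(c^*,y_k)$ of $F$ in $Y_{4k-1}$.

\begin{claim}
If a piece goes from $\In(p_k)$ to $\Out(p_\ell)$, then $k=\ell$ and the piece contains $o_{y_k}$.
\end{claim}
\begin{proof}
Let $\Lambda_k$ be the set of levels of free vertices in the zone of $p_k$. Any two zones are separated by a band, so the sets $\Lambda_1,\dots,\Lambda_K$ are pairwise disjoint by \ref{l2} and \ref{l3}. Arcs of types \ref{d1} and \ref{d2} preserve the level inside $I$. A bridge used by $Q$ leads between two levels in the same set $\Lambda_j$. Hence the piece stays at levels in $\Lambda_k$, and $k=\ell$.

By \ref{l2}, passing through a bridge $o_y$ raises the level by one if $(c^*,y)$ lies on $F\cup B$, and otherwise it preserves the level. Again by \ref{l2}, there is an integer $i$ such that the free vertices of column $c^*$ below $(c^*,y_k)$ have level less than $i$ and those above it have level at least $i$. The piece starts below level $i$ and ends at level at least $i$. It must therefore use a bridge from below $(c^*,y_k)$ to above it, and $o_{y_k}$ is the only such bridge.
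\end{proof}

By the claim and \ref{d5}, the pieces of $Q'$ trace a walk in $J$ from $u_0$ to $e$ that meets $U$. This walk repeats no vertex, since $Q'$ contains each plain vertex and each $o_{y_k}$ at most once. By Lemma~\ref{lem:counter}, it contains at least $M-t$ vertices of $Z$, and so does $Q$.
\end{proof}

\begin{proof}[Proof of \ref{core3}]
Apply Lemma~\ref{lem:route} to $X\cap V(R)$. By Lemma~\ref{lem:counter}, the digraph $J$ has a path from $u_0$ to $e$ that avoids $X$ and contains exactly one vertex of $U$. Replace each protected vertex $p_k$ on it by $Q_k$, and join consecutive parts by arcs of type \ref{d5}. The resulting path $Q$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:dtw}}\label{sec:dtw}

We delete small cuts as long as they destroy a substantial amount of reachability. A similar measure of progress was used by Gupta \cite{Gupta} for directed multicut. When no such cut is left, we find many ways to make a member of $\mcf$ lighter, and some combination of them preserves its signature.

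\begin{proof}
We may assume that $\mcf\neq\emptyset$, so $\nu:=\nu^*(\mcf)\geq1$. Choose non-negative vertex weights $\mu$ with total weight $\nu$ such that every member of $\mcf$ has weight at least $1$. Put
\[N=|\G|^r\,r!\qquad\text{and}\qquad\eta=\frac1{7rN}.\]

Start with $X=\emptyset$. While $D-X$ has a strong component of weight more than $\eta$, apply Lemma~\ref{lem:sep} to the restriction of $\mu$ to that component, and add the resulting set to $X$. For each $i\geq0$, the components treated in this way with weight in $(2^i\eta,2^{i+1}\eta]$ are pairwise disjoint. So there are at most $2\nu/\eta$ steps. We now have $|X|\leq2(d+1)\nu/\eta$, and every strong component of $D-X$ has weight at most $\eta$. The latter remains true when $X$ grows.

Let $\Psi(X)$ be the sum of $\mu(u)\mu(v)$ over all ordered pairs $(u,v)$ such that $D-X$ has a path from $u$ to $v$. Then $0\leq\Psi(X)\leq\nu^2$, and $\Psi$ does not increase when $X$ grows.

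\begin{claim}\label{claim:progress}
If $D-X$ contains a member of $\mcf$, then we can decrease $\Psi$ by at least $\eta^2$ by adding at most $r\nu/\eta$ vertices to $X$.
\end{claim}

Repeating the claim gives
\[\tau(\mcf)\leq\frac{2(d+1)\nu}{\eta}+\frac{r\nu^3}{\eta^3},\]
as required. It remains to prove the claim, so suppose that it fails.

Let $\mcl=(L_1,\dots,L_\rho)$ be a member of $\mcf$ in $D-X$ of least weight. One of its paths, say $P$, has weight at least $1/r=7N\eta$. Order the strong components of $D-X$ so that no arc goes backwards. Go through them in order, collecting them into groups, and close a group as soon as its intersection with $P$ has weight at least $\eta$. That weight is then less than $2\eta$, so we obtain at least $3N$ groups.

For $i\in[N]$, let the \emph{block} $W_i$ be the union of groups $3i-2$, $3i-1$, and $3i$. These three groups meet $P$ in consecutive subpaths $P_i^1,P_i^2,P_i^3$, each of weight at least $\eta$. Any path of $D-X$ with both ends in $W_i$ stays in $W_i$.

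Fix $i$. If at most $r\nu/\eta$ vertices met all paths from $P_i^1$ to $P_i^3$ in $D-X$, then adding them to $X$ would decrease $\Psi$ by at least $\eta^2$. So by Menger's theorem there are more than $r\nu/\eta$ disjoint such paths. The $r$ lightest of them, which we call \emph{shortcuts}, have total weight less than $\eta$.

Let $G_i$ be the union of the shortcuts with the part of $\mcl$ that lies in $W_i$ outside $P_i^2$. Then $G_i$ is strictly lighter than the part of $\mcl$ in $W_i$. Each $L_j$ that meets $W_i$ does so in a subpath, say from $x_j$ to $y_j$. Let $s\leq r$ be the number of these subpaths.

A set of fewer than $s$ vertices misses one of these subpaths and one of the shortcuts. If the subpath that it misses is not part of $P$, then this subpath lies in $G_i$. Otherwise, the union of $P_i^1$, the shortcut, and $P_i^3$ contains a path between the ends of that subpath. In both cases, the set misses a path of $G_i$ from some $x_j$ to $y_j$. By Menger's theorem, $G_i$ has $s$ disjoint \emph{replacement paths} from the vertices $x_j$ to the vertices $y_j$, possibly with a different pairing and different values.

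We record the effect of this replacement by a permutation $\pi_i$ of $\G\times[\rho]$. For $v\in V(L_j)$, let $\phi(v)$ be the value of the initial segment of $L_j$ that ends at $v$. If $L_j$ misses $W_i$, then $\pi_i$ fixes every pair $(g,j)$. Otherwise, suppose that the replacement path from $x_j$ ends at $y_{j'}$ and has value $g'$, and put
\[\pi_i(g,j)=\big(g\,\phi(x_j)\,g'\,\phi(y_{j'})^{-1},\ j'\big).\]
Thus a path that reaches $x_j$ with value $g\,\phi(x_j)$ reaches $y_{j'}$ with value $g''\phi(y_{j'})$, where $(g'',j')=\pi_i(g,j)$.

The permutations of the form $(g,j)\mapsto(gg_j,\sigma(j))$, with $g_1,\dots,g_\rho\in\G$ and $\sigma$ a permutation of $[\rho]$, form a group of order at most $N$. Two of the $N+1$ initial products of $\pi_1,\dots,\pi_N$ are therefore equal. So there are $a\leq b$ such that applying $\pi_a,\dots,\pi_b$ in turn gives the identity.

Use the replacement paths in the blocks $W_a,\dots,W_b$, and keep $\mcl$ elsewhere. In each block we have kept the set of first vertices and the set of last vertices, so the result is a linkage. Follow its path that starts at the first vertex of $L_j$, beginning with the pair $(1,j)$. Each replaced block $W_i$ that it visits transforms the current pair by $\pi_i$. If it does not visit a replaced block $W_i$, then the path of $\mcl$ named by the current pair misses $W_i$, so $\pi_i$ fixes that pair. The final pair is therefore $(1,j)$. Hence the new path ends where $L_j$ ends and has the same value.

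The new linkage has the same signature as $\mcl$, lies in $D-X$, and is strictly lighter. This contradiction proves Claim~\ref{claim:progress} and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKW} S.~Akhoondian Amiri, K.~Kawarabayashi, S.~Kreutzer, and P.~Wollan. The Erd\H{o}s--P\'osa property for directed graphs. arXiv:1603.02504, 2016.

\bibitem{Chekan} V.~Chekan, C.~Geniet, M.~Hatzel, M.~Pilipczuk, M.~Soko{\l}owski, M.~T. Seweryn, and M.~Witkowski. Half-integral Erd\H{o}s--P\'osa property for non-null $S$--$T$ paths. arXiv:2408.16344, 2024.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{FHW} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.}, 10:111--121, 1980.

\bibitem{GHKKO} J.~P. Gollin, K.~Hendrey, K.~Kawarabayashi, O.~Kwon, and S.~Oum. A unified half-integral Erd\H{o}s--P\'osa theorem for cycles in graphs labelled by multiple abelian groups. \emph{J. London Math. Soc.}, 109:e12858, 2024.

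\bibitem{GHH} M.~Gorsky, K.~Hendrey, and T.~Huynh. The Erd\H{o}s--P\'osa property for prime-length cycles fails (and beyond). arXiv:2605.04938, 2026.

\bibitem{GKKW} M.~Gorsky, K.~Kawarabayashi, S.~Kreutzer, and S.~Wiederrecht. Packing even directed circuits quarter-integrally. In \emph{Proc. STOC}, 2024. arXiv:2311.16816.

\bibitem{Gupta} A.~Gupta. Improved results for directed multicut. In \emph{Proc. SODA}, 2003.

\bibitem{JRST} T.~Johnson, N.~Robertson, P.~D. Seymour, and R.~Thomas. Directed tree-width. \emph{J. Combin. Theory Ser. B}, 82:138--154, 2001.

\bibitem{KKKK} K.~Kawarabayashi, D.~Kr\'al', M.~Kr\v{c}\'al, and S.~Kreutzer. Packing directed cycles through a specified vertex set. In \emph{Proc. SODA}, 2013.

\bibitem{KK} K.~Kawarabayashi and S.~Kreutzer. The directed grid theorem. In \emph{Proc. STOC}, 2015.

\bibitem{KKKX} K.~Kawarabayashi, S.~Kreutzer, O.~Kwon, and Q.~Xie. A half-integral Erd\H{o}s--P\'osa theorem for directed odd cycles. In \emph{Proc. SODA}, 2023. arXiv:2007.12257.

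\bibitem{KY} O.~Kwon and Y.~Yoo. Erd\H{o}s--P\'osa property of $A$-paths in unoriented group-labelled graphs. \emph{Combinatorica}, 46, Article 9, 2026. arXiv:2411.05372.

\bibitem{Liu} C.-H. Liu. Packing topological minors half-integrally. \emph{J. London Math. Soc.}, 106:2193--2267, 2022.

\bibitem{Reed} B.~Reed. Mangoes and blueberries. \emph{Combinatorica}, 19:267--296, 1999.

\bibitem{RRST} B.~Reed, N.~Robertson, P.~Seymour, and R.~Thomas. Packing directed circuits. \emph{Combinatorica}, 16:535--554, 1996.

\end{thebibliography}

\end{document}
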